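# Non-measurable sets with the Baire property in the restricted sense

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that some set of reals has the Baire property relative to every perfect set and is not Lebesgue measurable. This removes the continuum hypothesis from a theorem of Luzin and Saks. The method also gives such a set which is not Ramsey and, if $U(\mathcal M)<\aleph_\omega$, a Banach–Tarski decomposition into such sets.

This note concerns how much regularity follows from the strongest classical forms of the Baire property. Unexplained notation is as in [BJ] and [Ke]. We write $U(\mathcal M)$ and $U(\mathcal N)$ for the least sizes of a non-meager and of a non-null set, and $\mu$ for Lebesgue measure.

A subset $A$ of a Polish space $X$ has the *Baire property in the restricted sense* if $A\cap P$ has the Baire property in $P$ for every perfect $P\subseteq X$. Following [LS], $A$ is *universally categorical* if $f^{-1}[A]$ has the Baire property for every Borel $f:\omega^\omega\to X$. Related notions are compared in [EP].

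**Fact.** (a) The universally categorical sets form a $\sigma$-algebra and are closed under Borel preimages.

(b) They have the Baire property in the restricted sense, since every nonempty perfect set has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$. $\square$

Luzin [Lu] and Saks [Sa] obtained from CH a non-measurable set with the Baire property in the restricted sense. Any Sierpiński set is an example, because it is perfectly meager. If $U(\mathcal N)<U(\mathcal M)$, so is any non-null set of least size.

The natural sources of examples can all be destroyed by forcing. Judah and Shelah [JS] killed the Sierpiński sets while keeping $U(\mathcal M)=U(\mathcal N)=\aleph_1$. Bartoszyński and Shelah [BS] built a model in which every perfectly meager set is universally null. It is also consistent that all meager filters are null [BGJS], and that all meager subgroups of the reals are null [RS]. This leaves the following problem, the converse of the question in [LNS] and [LS] of whether all universally measurable sets can have the Baire property.

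*Is it consistent that every set with the Baire property in the restricted sense, or at least every universally categorical set, is Lebesgue measurable?*

The closest ZFC result known to us is Corazza's non-measurable Marczewski null set [Co]. Marczewski measurability is weaker than the Baire property in the restricted sense. We show that the answer is no.

**Theorem.**

(a) *There is a universally categorical subset of $[0,1]$ of inner measure $0$ and outer measure $1$.*

(b) *There is a universally categorical subset of $[\omega]^\omega$ which is not Ramsey.*

(c) *If $U(\mathcal M)<\aleph_\omega$, then the closed unit ball of $\mathbb R^3$ can be partitioned into finitely many universally categorical sets which can be reassembled by isometries into two unit balls.*

Parts (a) and (b) are theorems of ZFC. Under its hypothesis, part (c) strengthens the theorem of Dougherty and Foreman [DF], whose pieces have the ordinary Baire property.

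One step of the proof resembles the device in Lemmas 4 and 10 of [JS]. There a null set consists of the points which meet infinitely many blocks of summable measure, and a point is captured because every splitting node of a tree offers infinitely many opportunities to do so. We work with the tree of Cohen conditions, and with many null sets at once. There are only countably many nodes, so if the null sets are suitably directed, then either one of them captures the generic point, or a single node escapes all of them. This lets us replace the points of a Sierpiński set by whole layers of an increasing union of null sets. The counting step is familiar from the theory of gaps; compare [To].

**1. Definition.** Let $X$ be a Polish space and $I$ a countable set. Let $C^k_i\subseteq X$, for $k<\omega$ and $i\in I$, be Borel sets, which we call *blocks*. For $S\subseteq I$ put
$$N(S)=\{x\in X:(\forall k)(\exists^\infty i\in S)\ x\in C^k_i\}.$$
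This is a Borel set, and $S\subseteq^*S'$ implies $N(S)\subseteq N(S')$. When the blocks do not depend on $k$ we write $C_i$.

A family $\mathcal S\subseteq\mathcal P(I)$ is *$\sigma$-directed* if every countable subfamily has a $\subseteq^*$-upper bound in $\mathcal S$.

**2. Lemma.** *Let $\mathcal S$ be $\sigma$-directed, let $f:\omega^\omega\to X$ be Borel, and let $s\in\omega^{<\omega}$. If $f^{-1}[N(S)]$ is meager in $[s]$ for every $S\in\mathcal S$, then so is $f^{-1}[\bigcup_{S\in\mathcal S}N(S)]$.*

*Proof.* Choose open sets $O^k_i$ and a comeager set $Z$ such that
$$Z\cap f^{-1}[C^k_i]=Z\cap O^k_i\quad\text{for all }k,i.$$
For $t\in\omega^{<\omega}$ let
$$I(t,k)=\{i\in I:O^k_i\cap[t]\neq\emptyset\}.$$
Say that $t$ *escapes* if there is $k$ such that $I(t,k)\cap S$ is finite for all $S\in\mathcal S$. In that case $f[Z\cap[t]]$ is disjoint from every $N(S)$ with $S\in\mathcal S$. So it suffices to show that the escaping nodes are dense above $s$.

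Suppose that no extension of some $s'\supseteq s$ escapes. For each $t\supseteq s'$ and each $k$, choose $S_{t,k}\in\mathcal S$ having infinite intersection with $I(t,k)$. Let $S\in\mathcal S$ almost contain all the $S_{t,k}$. Then for each $k$ and each finite $e\subseteq I$, the open set $\bigcup_{i\in S\setminus e}O^k_i$ is dense in $[s']$. A point of $Z$ lying in all these open sets is mapped into $N(S)$. Hence $f^{-1}[N(S)]$ is comeager in $[s']$, contrary to the hypothesis. $\square$

**3. Definition.** A sequence $\langle S_\xi:\xi<\theta\rangle$ of subsets of $I$ is *layered* if, for every $\alpha\le\theta$, the family $\{S_\xi:\xi<\alpha\}$ is a union of countably many $\sigma$-directed families. Its *rank function* is
$$\rho(x)=\min\big(\{\xi<\theta:x\in N(S_\xi)\}\cup\{\theta\}\big).$$

**4. Fact.** *Every $\subseteq^*$-increasing sequence is layered.*

*Proof.* An initial segment is $\sigma$-directed if its length is a successor or has uncountable cofinality. Every other initial segment is a countable union of segments of successor length. $\square$

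**5. Lemma.** *Let $\rho$ be the rank function of a layered sequence of length $\theta$, and let $B_\xi\subseteq X$, for $\xi\le\theta$, be arbitrary Borel sets. Then*
$$A=\{x\in X:x\in B_{\rho(x)}\}$$
*is universally categorical. In particular, so is $\rho^{-1}[W]$ for every set of ordinals $W$.*

*Proof.* Let $f:\omega^\omega\to X$ be Borel and let $s\in\omega^{<\omega}$. Let $\alpha<\theta$ be least such that $f^{-1}[N(S_\alpha)]$ is non-meager in $[s]$. If there is no such ordinal, let $\alpha=\theta$.

Apply Lemma 2 to each of countably many $\sigma$-directed families with union $\{S_\xi:\xi<\alpha\}$. It shows that $\{z:\rho(f(z))<\alpha\}$ is meager in $[s]$. Hence there is $t\supseteq s$ such that $\rho\circ f=\alpha$ on a comeager subset of $[t]$. Inside $[t]$, the set $f^{-1}[A]$ therefore differs from the Borel set $f^{-1}[B_\alpha]$ by a meager set.

The sets $[t]$ obtained in this way form a countable family with dense union. So $f^{-1}[A]$ has the Baire property. $\square$

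For measure we need Bartoszyński's theorem ([Ba]; see also [BJ, §2.3]): given fewer than $\operatorname{add}(\mathcal N)$ summable sequences of nonnegative reals, there is one summable sequence which dominates each of them at all but finitely many places.

**6. Definition.** Let $X=2^\omega$, $I=2^{<\omega}$ and $C_\sigma=[\sigma]$. Call $S\subseteq I$ *summable* if $\sum_{\sigma\in S}2^{-|\sigma|}<\infty$.

**7. Fact.** (a) *If $S$ is summable, then $N(S)$ is null.*

(b) *Every null set is contained in $N(S)$ for some summable $S$.*

(c) *Fewer than $\operatorname{add}(\mathcal N)$ summable sets have a summable $\subseteq^*$-upper bound.*

*Proof.* Part (a) is the Borel–Cantelli lemma.

For (b), cover the set, for each $n$, by disjoint basic sets $[\sigma]$ of total measure less than $2^{-n}$. These $\sigma$ have length greater than $n$. Let $S$ consist of all the $\sigma$ used.

For (c), associate with each given $S$ the function equal to $2^{-|\sigma|}$ on $S$ and to $0$ elsewhere. Let $h$ be summable and dominate each of these functions off a finite set. Then $\{\sigma:h(\sigma)\ge2^{-|\sigma|}\}$ is the required bound. $\square$

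**8. Lemma.** *There is a universally categorical subset of $2^\omega$ which is not Lebesgue measurable.*

*Proof.* Let $\kappa=\operatorname{add}(\mathcal N)$, and let $H_\xi$, for $\xi<\kappa$, be null sets whose union is not null. By Fact 7 we can recursively choose a $\subseteq^*$-increasing sequence of summable sets $S_\xi$ with $H_\xi\subseteq N(S_\xi)$. Let $\rho$ be its rank function. The set $Y=\{x:\rho(x)<\kappa\}$ is not null, while $\rho^{-1}[\{\xi\}]$ is null for each $\xi<\kappa$.

By Fact 4 and Lemma 5, it is enough to find $W\subseteq\kappa$ such that $\rho^{-1}[W]$ is not measurable. This is a case of the theorem on non-measurable unions [BCGR], and we include the argument.

Suppose that all these sets are measurable. Fix an injection $e:\kappa\to2^\omega$ and let $g=e\circ\rho$ on $Y$. Then the $g$-preimage of every set is measurable, and the fibers of $g$ are null. Split $2^\omega$ into two Bernstein sets. One of them, say $B$, has a preimage of positive measure.

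By Luzin's theorem there is a compact $K\subseteq g^{-1}[B]$ of positive measure on which $g$ is continuous. The compact set $g[K]$ is contained in $B$, so it is countable. Thus $K$ is covered by countably many null sets, a contradiction. $\square$

We turn to the Ramsey property. A *Laver tree* is a tree $T\subseteq\omega^{<\omega}$ with a stem, such that every node extending the stem has infinitely many immediate successors.

**9. Lemma.** *There is a universally categorical $A\subseteq\omega^\omega$ such that every Laver tree has a branch in $A$ and a branch outside $A$.*

*Proof.* Choose an unbounded, $\le^*$-increasing sequence $\langle u_\xi:\xi<\mathfrak b\rangle$ of strictly increasing functions such that
$$u_{\xi+1}(n)>u_\xi(u_\xi(n+1))\quad\text{for all }\xi,n.$$
Let $I=\omega\times\omega$, let $C_{(n,j)}=\{x\in\omega^\omega:x(n)=j\}$, and let $S_\xi=\{(n,j):j<u_\xi(n)\}$. The sets $S_\xi$ are $\subseteq^*$-increasing, and
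$$N(S_\xi)=\{x:(\exists^\infty n)\ x(n)<u_\xi(n)\}.$$
By Lemma 5, the set $A=\{x:\rho(x)\text{ is an even ordinal}\}$ is universally categorical.

Let $T$ be a Laver tree with stem $s$. For a strictly increasing $u$, define a branch $x_u\supseteq s$ of $T$ as follows. For $n\ge|s|$, let $x_u(n)$ be the least $j\ge u(n)$ with $(x_u{\restriction}n)^\frown j\in T$. The value $x_u(n)$ depends only on $u{\restriction}(n+1)$. Therefore
$$H(k)=\max\{x_u(n):u\text{ is strictly increasing},\ n<\omega,\ u(n)\le k\}$$
is finite for every $k$.

For all sufficiently large $\xi$ there are infinitely many $k$ with $H(k)\le u_\xi(k)$. Fix such a $\xi$ and let $x=x_{u_\xi}$. If $k$ is one of these numbers and $u_\xi(n)\le k<u_\xi(n+1)$, then
$$x(n)\le H(k)\le u_\xi(k)<u_{\xi+1}(n).$$
So $x\in N(S_{\xi+1})$. On the other hand $x(n)\ge u_\xi(n)$ for all $n\ge|s|$, so $x\notin N(S_\xi)$. Hence $\rho(x)=\xi+1$. This holds for all sufficiently large $\xi$, so both parities occur on $[T]$. $\square$

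**10. Remark.** Laver trees cannot be replaced here by the rational perfect trees of [JS]. A set with the Baire property, or else its complement, is comeager in some $[s]$, and then it contains all branches of a rational perfect tree.

For the Banach–Tarski decomposition the sets $N(S_\xi)$ must cover the whole space. We therefore need layered sequences which are not increasing.

**11. Lemma.** *Let $\mathcal T$ be $\sigma$-directed and let $1\le n<\omega$.*

(a) *Every subfamily of $\mathcal T$ of size at most $\aleph_n$ is contained in a $\sigma$-directed subfamily of size at most $\aleph_n$.*

(b) *If $|\mathcal T|\le\aleph_n$, then $\mathcal T$ is the range of a layered sequence.*

*Proof.* (a) Recall that $([\aleph_n]^{\le\aleph_0},\subseteq)$ has cofinality $\aleph_n$. So by adding at most $\aleph_n$ members of $\mathcal T$ we can bound all countable subsets of a given subfamily of size at most $\aleph_n$. Repeat this $\omega_1$ times and take the union.

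(b) We use induction on $n$. For $n=1$ any enumeration of length at most $\omega_1$ works, since singletons are $\sigma$-directed.

For $n>1$, use (a) to write $\mathcal T$ as an increasing union of $\sigma$-directed families $\mathcal T_\alpha$, for $\alpha<\omega_n$, each of size at most $\aleph_{n-1}$. List each $\mathcal T_\alpha$ by a layered sequence and concatenate these lists. The range of a proper initial segment consists of some $\bigcup_{\beta<\alpha}\mathcal T_\beta$ together with an initial part of the list of $\mathcal T_\alpha$. The first of these is $\sigma$-directed if $\alpha$ has uncountable cofinality, and is a countable union of families $\mathcal T_\beta$ otherwise. The second is a countable union of $\sigma$-directed families by the choice of the list. $\square$

**12. Definition.** Let $D$ be the closed unit ball of $\mathbb R^3$. By the Banach–Tarski theorem there are a finite set $\Sigma$ of isometries and three injections $D\to D$ with disjoint ranges, each of which agrees at every point with some member of $\Sigma$. We may assume that $\Sigma$ contains the identity.

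Let $G$ be the bipartite graph on $X=D\times\{0,1,2\}$ in which $(x,j)$, for $j<2$, is joined to $(y,2)$ when $y=\sigma x$ for some $\sigma\in\Sigma$. It is a locally finite Borel graph.

**13. Fact.** *A finite set $F$ contained in one side of $G$ has at least $\frac32|F|$ neighbors.*

*Proof.* If $F\subseteq D\times\{0,1\}$, apply the three injections to the projection of $F$, which has at least $|F|/2$ points. If $F\subseteq D\times\{2\}$, the identity alone gives $2|F|$ neighbors. $\square$

The next lemma is the matching argument of Marks and Unger [MU], in the form we need. We use Hall's theorem: a locally finite bipartite graph has a perfect matching if and only if every finite set $F$ contained in one side has at least $|F|$ neighbors.

**14. Lemma.** *Let $Y\subseteq X$ be a Borel union of components of $G$. Suppose that $Y\subseteq\bigcup_nA_n$, where each $A_n$ is Borel and distinct vertices of $A_n$ are at distance greater than $d_n=2^{n+4}+4$ in $G$. Then $G{\restriction}Y$ has a Borel perfect matching.*

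*Proof.* Call a finite subset of one side *linked* if it is connected under the relation of being at distance $2$ in $G$. Every finite subset of one side splits into linked sets with disjoint neighborhoods. So Hall's condition need only be checked for linked sets.

We construct decreasing Borel induced subgraphs $G_n$, beginning with $G_0=G{\restriction}Y$. Writing $\Gamma_n(F)$ for the set of neighbors of $F$ in $G_n$, we require
$$(*)_n\qquad|\Gamma_n(F)|\ge|F|+\lfloor|F|/2^{n+1}\rfloor\quad\text{for every linked }F\text{ in }G_n.$$
Fact 13 gives $(*)_0$.

By $(*)_n$, the graph $G_n$ has a perfect matching. For each vertex of $A_n$ which is still in $G_n$, choose an edge at that vertex which belongs to some perfect matching of $G_n$. An edge has this property exactly when deleting its ends preserves Hall's condition in its component. This is a Borel condition, so the choice can be made in a Borel way. The chosen edges are disjoint. Delete their ends to obtain $G_{n+1}$.

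To check $(*)_{n+1}$, put $m=2^{n+1}$ and let $F$ be linked in $G_{n+1}$. Let $k$ be the number of chosen edges with an end in $\Gamma_n(F)$. Then $|\Gamma_{n+1}(F)|=|\Gamma_n(F)|-k$.

Suppose first that $k=1$ and $|F|<2m$. A perfect matching of $G_n$ containing this one edge matches $F$ into $\Gamma_{n+1}(F)$, which is all that is needed.

In every other case we claim that $k\le\lfloor|F|/(2m)\rfloor$. This is clear if $k\le1$. If $k\ge2$, choose for each of the $k$ edges a vertex of $F$ adjacent to one of its ends. These vertices are at pairwise distance greater than $d_n-4=8m$, so the balls of radius $4m$ around them are disjoint. Since $F$ is linked and is not contained in any one of these balls, each ball contains at least $2m$ vertices of $F$. This proves the claim, and hence
$$|\Gamma_{n+1}(F)|\ge|F|+\lfloor|F|/m\rfloor-\lfloor|F|/(2m)\rfloor\ge|F|+\lfloor|F|/(2m)\rfloor.$$

Every vertex of $Y$ is deleted at some stage. So the edges chosen at all stages form a Borel perfect matching. $\square$

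**15. Definition.** Fix Borel maps $g_k:X\to X$ such that $\{g_k(v):k<\omega\}$ is the component of $v$, and fix a countable base of $X$. Let $c_n(v)$ be the index of the first basic set which contains $v$ and no other vertex within distance $d_n$ of $v$ in $G$. The maps $c_n$ are Borel, and distinct vertices with the same value of $c_n$ are at distance greater than $d_n$.

Let $J_m=\{n:2^m\le n<2^{m+1}\}$ and $I=\bigcup_m\omega^{J_m}$. For $s\in\omega^{J_m}$ define the blocks
$$C^k_s=\{v\in X:(\forall n\in J_m)\ c_n(g_k(v))=s(n)\}.$$
Call $S\subseteq I$ *thin* if each $S\cap\omega^{J_m}$ is finite and $2^{-m}|S\cap\omega^{J_m}|\to0$.

**16. Fact.** (a) *The thin sets form a $\sigma$-directed family.*

(b) *There are at most $U(\mathcal M)$ thin sets $S$ such that the sets $N(S)$ cover $X$.*

(c) *If $S$ is thin, then $N(S)$ is a union of components and $G{\restriction}N(S)$ has a Borel perfect matching.*

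*Proof.* (a) Let $S_j$, for $j<\omega$, be thin. Delete finitely many elements from $S_j$ so that $2^{-m}|S_j\cap\omega^{J_m}|\le2^{-j}$ for all $m$. The union of the resulting sets is thin, by dominated convergence.

(b) For $z\in\omega^\omega$ the set $S^z=\{z{\restriction}J_m:m<\omega\}$ is thin. For each vertex $v$, the set of $z$ with $v\in N(S^z)$ is a dense $G_\delta$. Let $z$ range over a non-meager set of size $U(\mathcal M)$.

(c) Membership in $N(S)$ depends only on the component, because of the quantifier over $k$. We use Bartoszyński's way of turning a slalom into a single function (see [BJ, §2.4]). For all large $m$ we have $|S\cap\omega^{J_m}|\le|J_m|$. For these $m$, assign distinct numbers $n_s\in J_m$ to the elements $s\in S\cap\omega^{J_m}$. Choose $a\in\omega^\omega$ with $a(n_s)=s(n_s)$ for all these $s$.

Every $v\in N(S)$ equals $g_k(v)$ for some $k$, and therefore satisfies $c_n(v)=a(n)$ for some $n$. Now apply Lemma 14 with $A_n=\{v:c_n(v)=a(n)\}$. $\square$

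We can now collect the results.

**17. Theorem.** (a) *There is a universally categorical subset of $[0,1]$ of inner measure $0$ and outer measure $1$.*

(b) *There is a universally categorical subset of $[\omega]^\omega$ which is not Ramsey.*

(c) *If $U(\mathcal M)<\aleph_\omega$, then the closed unit ball has a Banach–Tarski decomposition into universally categorical pieces.*

*Proof.* (a) Let $A$ be given by Lemma 8. Let $C$ be the intersection of a Borel measurable hull of $A$ with one of its complement. Then $\mu(C)>0$, and every Borel subset of $C$ of positive measure meets both $A$ and its complement. By the isomorphism theorem for atomless Borel probability measures [Ke, 17.41], there is a Borel isomorphism $g:[0,1]\to C$ carrying Lebesgue measure to the normalized restriction of $\mu$. The set $g^{-1}[A]$ is as required.

(b) Take the set of all $x\in[\omega]^\omega$ whose increasing enumeration belongs to the set of Lemma 9. For each infinite $b\subseteq\omega$, the increasing finite sequences from $b$ form a Laver tree. So $[b]^\omega$ meets both this set and its complement.

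(c) By Fact 16(a),(b) and Lemma 11, there is a layered sequence $\langle S_\xi:\xi<\theta\rangle$ of thin sets such that the sets $N(S_\xi)$ cover $X$. Its rank function $\rho$ is constant on components. By Fact 16(c), choose a Borel perfect matching $M_\xi$ of each $G{\restriction}N(S_\xi)$. Using $M_\xi$ on the components of rank $\xi$ gives a perfect matching $M$ of $G$.

Order $\Sigma$. For $j<2$ and $\sigma\in\Sigma$, let $P_{j,\sigma}$ be the set of $x\in D$ for which $\sigma$ is the first isometry such that $M$ matches $(x,j)$ to $(\sigma x,2)$. The same definition with $M_\xi$ in place of $M$ gives a Borel set. So Lemma 5 shows that $P_{j,\sigma}\times\{j\}$ is universally categorical, and hence so is $\sigma[P_{j,\sigma}]$.

Since $M$ is a perfect matching, the finitely many sets $\sigma[P_{j,\sigma}]$ partition $D$. For each $j<2$, the sets $P_{j,\sigma}$ also partition $D$. This is the required decomposition. $\square$

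**18. Remark.** By (a), the universally categorical sets are never contained in the universally measurable sets. The corresponding inclusion between the ideals of small sets does hold in the model of [BS]. Part (c) applies whenever $2^{\aleph_0}<\aleph_\omega$, and in particular to the model of [JS], which has no Luzin or Sierpiński sets. Its cardinal hypothesis is used only through Lemma 11. We do not know whether (c) is provable in ZFC alone.
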